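\documentclass[12pt,leqno,a4paper]{amsart}
\usepackage{amssymb,enumerate}
\newcommand{\bC}{{\mathbf{C}}}\newcommand{\bE}{{\mathbf{E}}}
\newcommand{\bG}{{\mathbf{G}}}\newcommand{\bK}{{\mathbf{K}}}
\newcommand{\bL}{{\mathbf{L}}}\newcommand{\bN}{{\mathbf{N}}}
\newcommand{\bO}{{\mathbf{O}}}\newcommand{\bT}{{\mathbf{T}}}
\newcommand{\bU}{{\mathbf{U}}}\newcommand{\bZ}{{\mathbf{Z}}}
\newcommand{\fA}{{\mathfrak{A}}}\newcommand{\fS}{{\mathfrak{S}}}
\newcommand{\GL}{{\operatorname{GL}}}\newcommand{\PGL}{{\operatorname{PGL}}}
\newcommand{\SL}{{\operatorname{SL}}}\newcommand{\GU}{{\operatorname{GU}}}
\newcommand{\PGU}{{\operatorname{PGU}}}\newcommand{\SU}{{\operatorname{SU}}}
\newcommand{\Sp}{{\operatorname{Sp}}}\newcommand{\GO}{{\operatorname{GO}}}
\newcommand{\SO}{{\operatorname{SO}}}\newcommand{\Sub}{{\operatorname{Sub}}}
\newcommand{\Sym}{{\operatorname{Sym}}}\newcommand{\Hom}{{\operatorname{Hom}}}
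\newcommand{\tw}[1]{{}^{#1}\!}
\let\eps=\epsilon \let\Om=\Omega
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmA}{Theorem}

\begin{document}

\title[Subnormalisers beyond the abelian Sylow case]{Subnormalisers in finite
 quasi-simple groups\\ beyond the abelian Sylow case}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the subnormalisers of $p$-elements of all finite quasi-simple groups
for $p\ge5$, and of all but the sporadic ones for $p=3$. No assumption is made on
the Sylow subgroups or on the order of the element. We also settle the prime~$2$
for alternating groups and in defining characteristic. This extends a theorem of
Malle on groups with abelian Sylow $p$-subgroups.
\end{abstract}

\maketitle

\section{Introduction}

The \emph{subnormaliser} of an element $x$ of a finite group $G$ is the subgroup
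$$\Sub_G(x):=\big\langle g\in G\mid\langle x\rangle\text{ is subnormal in }
  \langle x,g\rangle\big\rangle;$$
the notion goes back to Casolo \cite{Cas}. Moret\'o and Rizo proposed that for a
$p$-element $x$ the irreducible characters of $G$ and of $\Sub_G(x)$ not
vanishing at $x$ should be in a bijection respecting $p$-parts of degrees and the
fields generated by the values at~$x$ (see \cite{Mo}). To study this for simple
groups one first has to find the subnormalisers. Malle \cite[Thm~2]{Mb} did so
for quasi-simple groups with abelian Sylow $p$-subgroups. Our main result removes
that hypothesis:

\begin{thmA}   \label{thm:main}
 Let $G$ be a finite quasi-simple group, $S=G/\bZ(G)$ and $p$ a prime. The
 subnormalisers of all $p$-elements of $G$ are known in each of these cases:
 \begin{enumerate}[\rm(1)]
  \item $p\ge5$;
  \item $p=3$ and $S$ is not sporadic;
  \item $p=2$ and $S$ is alternating, or of Lie type in characteristic~$2$ and
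   different from $G_2(2)'$ and $\tw2F_4(2)'$.
 \end{enumerate}
\end{thmA}

The answers are explicit. For a semisimple element of a classical group the
subnormaliser is a product of wreath products that can be read off from the
eigenvalues (Theorem~\ref{thm:class}). In exceptional groups it is described in
terms of roots (Theorems~\ref{thm:toral} and~\ref{thm:nontoral}). The main new
feature is that $x$ need not centralise a Sylow $d$-torus, and its subnormaliser
need not contain the normaliser of one.

We do not reach all primes. Among the groups with non-abelian Sylow subgroups,
the $2$-elements of groups of Lie type in odd characteristic and of the Tits
group remain, as do the $2$- and $3$-elements of sporadic groups.
\smallskip

Several special cases were known. The \emph{picky} elements of groups of Lie
type, that is, those lying in a unique Sylow $p$-subgroup, are classified in
\cite{Ma,MS}. Malle \cite{Ma} also treats the Suzuki and Ree groups, and
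unipotent elements in most types. Mart\'inez Madrid \cite{MM} found the
subnormalisers of $2$-elements of symmetric groups. For elements of prime order
in alternating and sporadic groups, the maximal overgroups of the subnormaliser
are given by the work of Giudici, Morgan and Praeger \cite{GMP} on
quasi-semiregular elements. From \cite{Mb} we take the abelian Sylow case of the
exceptional and sporadic groups, and two generation statements in small rank.
Apart from these, our treatment of the classical groups does not use
Aschbacher's classes. It rests on Wagner's theorem on homologies \cite{Wa}.
\medskip

Section~\ref{sec:gen} contains a fixed point criterion which gives all our upper
bounds. The symmetric groups come first, in Section~\ref{sec:symm}, since the
result is needed for the classical groups in Section~\ref{sec:class}, which in
turn enter into the exceptional groups in Section~\ref{sec:exc}. Unipotent
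elements are considered in Section~\ref{sec:unip}. In Section~\ref{sec:spor} we
deal with the sporadic groups and prove Theorem~\ref{thm:main}.

\section{Subnormalisers and fixed points}   \label{sec:gen}

Let $x$ be a $p$-element of a finite group $G$. Throughout the paper we write
$H:=\Sub_G(x)$. This group contains the normaliser of every $p$-subgroup
containing $x$, and it is generated by the normalisers of the Sylow $p$-subgroups
containing $x$ \cite[Prop.~2.6]{Ma}. The next lemma is a variant of
\cite[Cor.~2.10]{Ma}; for elements of prime order it is \cite[Thm~3.3]{GMP}.

\begin{lem}   \label{lem:fix}
 Let $x\in M\le G$. Then $H\le M$ if and only if $x$ fixes just one coset of $M$,
 and in this case $H=\Sub_M(x)$.
\end{lem}

\begin{proof}
A unique fixed point of $x$ is fixed by every term of a subnormal series starting
at $\langle x\rangle$. Conversely let $H\le M$ and $x\in M^g$. There is a Sylow
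$p$-subgroup $P$ of $G$ with $x\in P\le M^g$. Both $P$ and $P^{g^{-1}}$ lie in
$M$, so $g^{-1}m\in\bN_G(P)\le M$ for some $m\in M$, whence $g\in M$. The last
claim is clear from the definition.
\end{proof}

\begin{lem}   \label{lem:rules}
 \begin{enumerate}[\rm(a)]
  \item If $Y\unlhd G$ then $\Sub_{G/Y}(xY)=HY/Y$.
  \item If $x\in M\le G$, $Y\unlhd M$, $Y\le H$ and $xY\in\bO_p(M/Y)$, then
   $M\le H$.
  \item If $x\in Y\unlhd G$ and $G=Y\bC_G(x)$, then $\Sub_Y(x)=H\cap Y$.
  \item Subnormalisers in direct products are formed factor by factor.
 \end{enumerate}
\end{lem}

\begin{proof}
In (a), subnormality passes to quotients, and $x$ fixes only one coset of $HY$.
Part~(b) follows from (a) applied to $M$, and (d) is \cite[Lemma~2.13]{Ma}. In
(c), $\bC_G(x)$ normalises $H_0:=\Sub_Y(x)$, and $M:=H_0\bC_G(x)$ meets $Y$ in
$H_0$. So $G/M\cong Y/H_0$ as $Y$-sets, and $H\le M$ by Lemma~\ref{lem:fix}.
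\end{proof}

\section{Subnormalisers in symmetric groups}   \label{sec:symm}

Let $x\in\fS_n$ be a $p$-element. A cycle of length $p^i$ has \emph{level} $i$,
and $m_i$ is the number of such cycles. Call $i$ a \emph{break} if
$\sum_{j\le i}m_jp^j<p^{i+1}$. Cutting after each break divides the levels into
intervals. The union of the cycles with level in one interval is, if non-empty, a
\emph{segment}.

Let $\Delta$ be a segment, $h$ its highest level and $\Delta'$ the union of its
cycles of lower level. If $\Delta'\ne\emptyset$, then $\Delta'$ is a single
segment for $x|_{\Delta'}$ and $|\Delta'|\ge p^h$. Put $b:=|\Delta|/p^h$. We call
$\Delta$ \emph{rigid} if $h\ge1$, $|\Delta'|\in\{0,p^h\}$, and either $b<p$, or
$b=p$ and $x$ has a fixed point in $\Delta$. Let $N_h$ be a Sylow $p$-normaliser
in $\fS_{p^h}$. For $p=2$ the following is due to Mart\'inez Madrid \cite{MM}, in
another form.

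\begin{thm}   \label{thm:symm}
 The group $\Sub_{\fS_n}(x)$ is the direct product over all segments $\Delta$ of
 the transitive groups
 $$M_\Delta=\begin{cases}
   N_h\wr\fS_b& \text{if $\Delta$ is rigid and $\Delta'=\emptyset$},\\
   \Sub_{\Sym(\Delta')}(x)\wr\fS_b& \text{if $\Delta$ is rigid and
     $\Delta'\ne\emptyset$},\\
   \Sym(\Delta)& \text{otherwise}.\end{cases}$$
 If $x\in\fA_n$ then $\Sub_{\fA_n}(x)=\Sub_{\fS_n}(x)\cap\fA_n$.
\end{thm}

\begin{proof}
If $i$ is a break, the cycles of level at most $i$ form the only invariant subset
of that size. By Lemma~\ref{lem:fix} we may thus assume that there is one segment
$\Delta$, with $h\ge1$, and use induction on $h$.

A $p^h$-cycle is picky in $\fS_{p^h}$. Indeed, such cycles make up a proportion
$(1-1/p)^h$ of a Sylow subgroup $P$, their centraliser has order $p^h$, and
$|N_h:P|=(p-1)^h$.

If $\Delta'\ne\emptyset$, it has an invariant subset $B$ of size $p^h$. Given a
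cycle $C$ of level $h$, the element $x$ lies in a $p$-group inducing Sylow
subgroups on $B$ and on $C$, which is normalised by an involution interchanging
$B$ and $C$ and fixing all other points. So this involution lies in $H$. If
$|\Delta'|>p^h$ then $\Delta'$ is not rigid, so $\Sym(\Delta')\le H$, and these
involutions give $H=\Sym(\Delta)$.

Otherwise the cycles of level $h$, together with $\Delta'$ if non-empty, form $b$
blocks of size $p^h$. Then $H\ge Y\wr\fS_b$, where $Y$ is $N_h$ or
$\Sub_{\Sym(\Delta')}(x)$ respectively. If $\Delta$ is rigid, $x$ fixes each part
of any invariant partition into sets of size $p^h$, so our partition is the only
one. Moreover $x$ fixes a unique coset of $Y$ on each block, as $Y\ge N_h$. Hence
$H=Y\wr\fS_b$.

If $\Delta$ is not rigid there are two cases. Assume first that $m_h\ge p$. Any
$p$-cycle on a transversal of $p$ cycles of level $h$ is a cycle of an element of
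order $p$ in $\bC_G(x)$. The cycles of that element generate a $p$-group
normalised by $x$, so they lie in $H$. These $p$-cycles and their conjugates
under $\fS_b$ generate the alternating group, or the symmetric group if $p=2$.
So $H=\Sym(\Delta)$ by Lemma~\ref{lem:rules}(b). In the other case $b=p$ and $x$
has no fixed point on $\Delta'\ne\emptyset$. Then $\Delta'$ is not rigid, so $H$
contains the maximal subgroup $\fS_{p^h}\wr\fS_p$. Choosing one cycle of $x^p$ in
each cycle of $x$ yields a second invariant partition, so again
$H=\Sym(\Delta)$.

The last claim follows from Lemma~\ref{lem:rules}(c), unless the cycle lengths
are odd and distinct. In that case $x$ is picky in both groups.
\end{proof}

\section{Subnormalisers of semisimple elements in groups of classical type}
\label{sec:class}

\subsection{Notation and result}
Let $I=I(V)$ be one of $\GL_n(q)$, $\GU_n(q)$, $\Sp_n(q)$, $\GO_n^{(\pm)}(q)$,
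acting on its natural module $V$ over the field $k$. In the last case $q$ is odd
if $n$ is. Let $G=I$ or, in the orthogonal case, also $G=\SO(V)$, the subgroup of
index~2 coming from the connected group. Write $\Om(V)$ for the subgroup
generated by the root subgroups. Subspaces are non-degenerate and decompositions
orthogonal unless we say otherwise; in the linear case this means direct
summands and direct sums. As usual $\GL^+=\GL$ and $\GL^-=\GU$.

Let $\ell\nmid q$ be an odd prime. Let $e$ be the order modulo $\ell$ of $q$ in
the linear case, of $-q$ in the unitary case, and of $q^2$ otherwise. Put $f:=e$
in the first two cases and $f:=2e$ otherwise. Then $Q:=q^e\equiv\eta\pmod\ell$
for a sign $\eta$, and we set $\ell^a:=(Q-\eta)_\ell$. The following facts are
standard (see \cite{We,FS82,FS89}).

The smallest subspaces with an isometry of order $\ell$ are mutually isometric of
dimension $f$. We call them \emph{atoms}. Such an isometry generates a Galois
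algebra $K$ over $k$ with cyclic group $\Gamma=\langle\gamma\rangle$ of
order~$f$. A decomposition of a subspace $W$ into $m$ atoms is a \emph{frame},
and $m$ is the \emph{size} of $W$. Then $W$ carries $K$-structures. For each of
them the $K$-linear isometries form a group $I_K(W)\cong\GL_m^\eta(Q)$, which
contains a Sylow $\ell$-subgroup of $I(W)$. For $m=\ell^i$ let
$X_i=\GL_{\ell^i}^\eta(Q).\Gamma$ be its normaliser. In the orthogonal case an
element of $X_i$ lies in $\SO(W)$ if and only if its image in $\Gamma$ is a
square.

Let $x\in G$ be an $\ell$-element. Then $V$ is the sum of a subspace $V_0$ with
$\ell\nmid|I(V_0)|$ and of invariant subspaces $U$, the \emph{pieces}, each of
which is either an atom fixed pointwise (a \emph{trivial} piece) or
indecomposable without fixed vectors. A piece has size $\ell^i$ for some $i$, its
\emph{level}. The order of $x|_U$ divides $\ell^a$ if $i=0$, and is $\ell^{a+i}$
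if $i>0$. Moreover $x|_U$ lies in a Coxeter torus $T_U$ of $I_K(U)$, and this
cyclic group is its centraliser in $I(U)$ if $U$ is non-trivial. There is a
$K$-frame of $U$ permuted cyclically by $x$, and a $\gamma$-semilinear element
$g_U\in I(U)$ normalising $T_U$. As $\prod T_U$ is abelian and contains $x$, its
normaliser in $G$ lies in $H$.

Define breaks and segments from the levels of the pieces as in
Section~\ref{sec:symm}. If there is a trivial piece, we add $V_0$ to the lowest
segment. Let $W$ be a segment, $h$ its highest level and $W'$ the sum of its
pieces of lower level. If $W$ does not contain $V_0\ne0$, and $W'$ is zero or of
size $\ell^h$, then the pieces of level $h$, together with $W'$ if non-zero, are
the \emph{blocks} of $W$. Let $b$ be their number.

An invariant subspace is \emph{periodic} if the multiset of eigenvalues of $x$ on
it is stable under multiplication by a primitive $\ell$th root of unity $\zeta$.
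Pieces of positive level are periodic, and so is the sum over a non-trivial orbit
of $x$ on a decomposition. A periodic sum of pieces of level~0 splits into
subspaces on which, for a suitable $K$-structure, $x$ has the eigenvalues
$\lambda,\lambda\zeta,\ldots,\lambda\zeta^{\ell-1}$. This holds since $\Gamma$
acts freely on the non-trivial $\ell$-power roots of unity and on their
non-trivial cosets modulo $\langle\zeta\rangle$, while a trivial piece
contributes the eigenvalue~1 exactly $f$ times.

We call $W$ \emph{rigid} if its blocks are defined, are pairwise non-isomorphic
$\langle x\rangle$-modules, and no $\ell$ of them have a periodic sum. For $Q=2$
(so $\ell=3$) we call $W$ \emph{monomial} if it does not contain $V_0\ne0$,
$h\le1$, no two pieces of level~1 are isomorphic, and no three pieces of level~0
are isomorphic or have a periodic sum.

\begin{thm}   \label{thm:class}
 Let $x\in G$ be an $\ell$-element. Then $\Sub_G(x)$ is the intersection of $G$
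 with the direct product of $I(V_0)$ (omitted if $V_0$ lies in a segment) and of
 the following groups, one for each segment $W$:
 $$M_W=\begin{cases}
   X_h\wr\fS_b& \text{if $W$ is rigid and all blocks are non-trivial pieces},\\
   I(B)\wr\fS_b& \text{if $W$ is any other rigid segment, with $B$ a block},\\
   I(W)& \text{if $W$ is not rigid}.\end{cases}$$
 The exceptions are as follows.
 \begin{enumerate}[\rm(1)]
  \item If $G=\GL_n(4)$, $\ell=3$, and $W$ has dimension~$3$ and eigenvalues
   $1,\zeta,\zeta^2$, then $M_W=\GU_3(2)$.
  \item If $Q=2$ and $W$ is monomial of size $m$, then $x$ stabilises a unique
   frame of $W$, inducing $\bar x\in\fS_m$, and
   $M_W=X_0\wr\Sub_{\fS_m}(\bar x)$; but if $W$ is a single piece of level~$1$,
   then $M_W$ is a Sylow $3$-normaliser of $I(W)$.
  \item If $G=\SO(V)$ and $V$ is the sum of two isomorphic non-trivial pieces,
   then $\Sub_G(x)=\bN_G(k_2)$, where $k_2$ is the quadratic subalgebra of the
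   algebra $K$ generated by an element of order $\ell$ of $\langle x\rangle$.
   This group has type $\GL_{n/2}^\eta(q).2$ for odd $e$ and
   $\GO^+_{n/2}(q^2).2$ for even $e$.
  \item Let $G$ be symplectic with $q$ even. If $W$ has no trivial piece, or if
   $Q=2$ and $W$ has exactly one, then $M_W$ is to be formed in the orthogonal
   group of the unique invariant quadratic form for which atoms in the pieces
   remain atoms. Item~{\rm(2)} applies to no other segment.
 \end{enumerate}
\end{thm}

\begin{lem}   \label{lem:upper}
 The group $H$ lies in the product of the stabilisers of the segments. Its
 projection to a rigid segment lies in the stated wreath product, and its
 projection to a monomial segment stabilises a frame.
\end{lem}

\begin{proof}
We use Lemma~\ref{lem:fix} and Witt's theorem. Let $i$ be a break. The
$\ell$-elements of the isometry group of $\ker(x^{\ell^{a+i}}-1)$ have order at
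most $\ell^{a+i}$, so this is the only invariant subspace of its isometry type.
The same holds for $V_0$ if there is no trivial piece.

Let $W$ be rigid, and consider an invariant decomposition into subspaces of size
$\ell^h$. A non-trivial orbit of $x$ would give $\ell$ blocks with periodic sum
(for $h>0$ note that $b\le\ell$). So all summands are invariant, and they are the
blocks since each piece of level $h$ is a homogeneous component. On a
non-trivial piece $x$ has cyclic centraliser. So it normalises only one subgroup
of order $\ell$ there, and fixes only one coset of $X_h$.

Let $W$ be monomial. A non-trivial orbit on an invariant frame spans a periodic
subspace, hence a piece $U$ of level~1. On $U$ the atoms are $K$-lines for the
structure defined by $x^3$, and $x$ fixes just one of the four frames of
$\GU_3(2)$. The fixed atoms lie in homogeneous components of size at most~2.
These have only one frame, as $\GU_2(2)$ and $\GO_4^+(2)$ are equal to
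$X_0\wr\fS_2$.
\end{proof}

\subsection{The case $f=1$}
A \emph{homology} is a diagonalisable map whose fixed space is a hyperplane.
Wagner \cite{Wa} proved the following. If $R$ is a primitive linear group of
degree $m\ge3$ over a finite field, generated by homologies of order greater
than~2, then up to conjugacy $\SL_m^\delta(Q_0)\le R\le\GL_m^\delta(Q_0)$ for
some $\delta$ and $Q_0$, or else $m\le4$, the homologies have order~3 and
$R/\bZ(R)\cong\PGU_m(2)$. Such homologies fix every member of a system of
imprimitivity, so it suffices to assume that $R$ is irreducible.

\begin{lem}   \label{lem:wagner}
 Let $m\ge3$.
 \begin{enumerate}[\rm(a)]
  \item An irreducible subgroup of $\GL_m^\eta(Q)$ generated by homologies of
   order $Q-\eta$ is the whole group, or else it is $\GU_m(2)<\GL_m(4)$.
  \item If $m$ is odd and $(Q,m)\ne(2,3)$, then a Coxeter torus $T$ and a
   homology of order $\ell$ generate $\GL_m^\eta(Q)$.
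 \end{enumerate}
\end{lem}

\begin{proof}
If $\SL_m^\delta(Q_0)$ is a proper subgroup of $\SL_m^\eta(Q)$, then
$Q_0^2\le Q$. In (a), $Q-\eta$ divides $Q_0-\delta$, or equals~3 in Wagner's last
case, and the claim follows. In (b), let $R$ be generated by the $T$-conjugates
of the homology. An element of $T$ of Zsigmondy prime order is irreducible and
has order greater than $m$, so $R$ is irreducible by Clifford's theorem. Now $T$
normalises $R$ and has order greater than $(Q-1)^{m-1}$ modulo scalars.
Semisimple elements of $\PGL_m^\delta(Q_0)$ have order at most $(Q_0+1)^{m-1}$,
and elements of $\PGU_3(2)$ have order at most~6. So $R\ge\SL_m^\eta(Q)$.
\end{proof}

\begin{prop}   \label{prop:f=1}
 Theorem~\ref{thm:class} holds if $f=1$, and then $H$ has a subgroup which is
 transitive on a frame of any given segment.
\end{prop}

\begin{proof}
We may assume that $V=W$ is one segment and $G=\GL_n^\eta(Q)$. For each piece
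$U$, the group $H$ contains $T_U$ and a Sylow $\ell$-subgroup of $I(U)$. So
$I(U)\le H$ by Lemma~\ref{lem:wagner}(b), unless $Q=2$ and $U$ has level~1. Take
a frame whose $x$-orbits span the pieces, with diagonal torus $D$, and let
$\bar x\in\fS_n$ be the permutation induced by $x$. Then $D\le H$; for $Q=2$
this is because $D$ is a $3$-group. By Lemma~\ref{lem:rules}(a), $H$ contains
$D\rtimes\Sub_{\fS_n}(\bar x)$, which is transitive on the frame. With
Lemma~\ref{lem:upper} this settles the monomial case, which we now exclude.

Let $R\unlhd H$ be generated by the homologies of order $Q-\eta$ in $H$. Suppose
that $Q=2$ and $h\le1$. Then $x$ stabilises a second frame. Indeed, either
$\bC_G(x)$ contains $\GU_3(2)$ or $\GU_2(8)$, or some 3-dimensional eigenvalue
pattern $1,\zeta,\zeta^2$ occurs, on which $x$ also permutes a frame cyclically.
So $R\ne D$. The irreducible summands for $R$ are coordinate subspaces permuted
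transitively by $H$. They have dimension at least~3, as $\GU_2(2)$ is monomial.
A piece $U$ of level~1 lies in one of them, because $x|_U\in H$ acts on the frame
as a 3-cycle. So $I(U)\le H$ by Lemma~\ref{lem:wagner}(a). Thus in all cases
$I(U)\le R$ for the pieces of level $h$.

If $W'$ has size greater than $\ell^h$, then $\Sub_{\fS_n}(\bar x)=\fS_n$ by
Theorem~\ref{thm:symm}. So $R$ is irreducible and $H=G$. Otherwise that theorem
shows $H\ge I(B)\wr\fS_b$, with equality if $W$ is rigid.

If $W$ is not rigid, $x$ stabilises a second decomposition of this type. For
isomorphic blocks this comes from $\GL_2^\eta(Q^{\ell^h})\le\bC_G(x)$, or from
the previous discussion if $Q=2$ and $h=0$. On a periodic sum of $\ell$ blocks,
$x$ has the same eigenvalues as, and so is conjugate to, an element of
$I(B)\wr\fS_\ell$ outside the base group. Hence $H$ does not permute the blocks.
A minimal $R$-submodule is a sum of blocks, and $\fS_b$ is primitive, so $R$ is
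irreducible. If $n=2$ then $x$ is scalar. Otherwise $H=G$ by
Lemma~\ref{lem:wagner}(a), unless $R=\GU_n(2)<\GL_n(4)$. In that case $H$ does
not contain $\GL_2(4)$ on a 2-dimensional summand, so $h=0$ and $x$ has distinct
eigenvalues. This is exception~(1), and there $H=\GU_3(2)$ since
$\operatorname{L}_3(4)$ has trivial intersection Sylow $3$-subgroups.
\end{proof}

\subsection{The general case}
Call a subspace $W$ \emph{full} if $\Om(W)\le H$. In the linear case a hyperbolic
pair just means two independent vectors.

\begin{lem}   \label{lem:glue}
 Let $f\ge2$, and assume that $G$ is not symplectic in characteristic~$2$.
 \begin{enumerate}[\rm(a)]
  \item Let $A,B,C$ be non-zero and mutually orthogonal, with $A\perp B$ and
   $B\perp C$ full and $\dim(B\perp C)\ge3$. If $A$ or $B$ contains a hyperbolic
   pair, then $A\perp B\perp C$ is full.
  \item Let $W$ be a sum of $r\ge2$ pieces, of size at least~$3$, with
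   $I_K(W)\le H$. Then $W$ is full, unless $G=\SO(V)$, $V=W$ and $r=2$.
 \end{enumerate}
\end{lem}

\begin{proof}
Consider a space $(E\oplus E')\perp Z$ with $E,E'$ totally singular and all three
summands non-zero. The unipotent radical $R_E$ of the stabiliser of $E$ has
abelianisation $\Hom_k(Z,E)$. (In the linear case take the flag
$E\subset E\oplus Z$, and add the summand $\Hom_k(E',Z)$, which is treated in the
same way.) The opposite radicals $R_E,R_{E'}$ generate the group $\Om$ of this
space. So it suffices to show that the image $J$ of $H\cap R_E$ is all of
$\Hom_k(Z,E)$, the argument for $E'$ being the same.

In (a), let $E,E'$ be spanned by the hyperbolic pair and identify $\Hom_k(Z,E)$
with $Z$. Then $J\supseteq Z\cap(A\perp B)$. If the pair lies in $B$, then also
$J\supseteq C$. If it lies in $A$, then $J$ contains $B$ and is invariant under
the irreducible group $\Om(B\perp C)$, so again $J\supseteq C$.

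In (b), let $W_2$ be a smallest piece of $W$ and $g:=g_{W_2}$. We claim that $H$
contains all $\langle g\rangle$-conjugates of $I_K(W)$. This is clear unless
$G=\SO(V)$. If $W\ne V$, correct $g$ by some $g_U$ outside $W$ or by a reflection
of $V_0$. If $r$ is odd, correct it by $\prod_Ug_U^{-1}$, which normalises
$I_K(W)$. If $r\ge4$ is even, let $W_2$ be instead the sum of two smallest pieces
$U,U'$, and $g:=g_Ug_{U'}$.

The complement of $W_2$ in $W$ has size at least~2, so it contains a hyperbolic
pair $E,E'$ of $K$-lines. Then $J$ contains $\Hom_K(Z,E)$, and by the claim also
$\sum_j\Hom_K(W_2,E)g^j$. This sum is $\Hom_k(W_2,E)$, as $K/k$ is Galois.
Finally $J$ is invariant under $I_K(Z)$, whose translates of $W_2$ span $Z$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:class}]
Let $f\ge2$. We leave exceptions (3) and (4) to the end. By
Lemmas~\ref{lem:upper} and~\ref{lem:rules}(b) it suffices to show for each
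segment $W$ that $H$ contains $\SL^\eta_{\ell^h}(Q)^b$, $\Om(B)^b$ or $\Om(W)$
respectively. Any choice of $K$-structures on the pieces gives
$\Sub_{I_K(W)}(x)\le H$, a group known from Proposition~\ref{prop:f=1}.

Suppose that $W$ is monomial. If it has no trivial piece, then $x|_W$ lies in
$\bO_3(M_W)$ and Lemma~\ref{lem:rules}(b) applies. Otherwise
Lemma~\ref{lem:rules}(c) lets us work in $I(W)$. There $H$ contains $X_0$ on an
atom and covers $\Sub_{\fS_m}(\bar x)$, as required. If $Q=2$ and $W$ is not
monomial, we always choose a $K$-structure for which it is still not monomial.

Let $W$ be rigid. If all blocks are non-trivial pieces, the proposition suffices.
If a block $B$ is a trivial piece, then $\Om(B)\le\bC_G(x)$. If $W'\ne0$, then
$I_K(W')\le H$, so $W'$ is full by Lemma~\ref{lem:glue}(b). In both cases $H$ is
transitive on the blocks.

Let $W$ be non-rigid, not containing $V_0\ne0$. Choose the $K$-structure so that
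two isomorphic blocks become $K$-isomorphic or, if there are none, so that a
periodic sum stays periodic over $K$. Exception~(1) does not then arise, because
for $Q=4$, $\ell=3$ a periodic sum of level~0 has isomorphic pieces. So
$I_K(W)\le H$, and $W$ is full by Lemma~\ref{lem:glue}(b) if its size is at
least~3. Otherwise $W=U\perp U'$ with isomorphic pieces of level~0, which we may
take to be non-trivial, and the Sylow $\ell$-subgroups of $I(W)$ are abelian. By
\cite[Thms~4.6, 4.10 and~4.17]{Mb}, the subnormaliser of $x|_W$ in $\Om(W)$ is
$\Om(W)$ if $G$ is not orthogonal. In $\SO(W)$, for $e\ge2$, it is the maximal
subgroup $\bN_{\SO(W)}(k_2)$ by \cite[Prop.~4.19 and Thm~4.25]{Mb}. Outside
exception~(3), $H$ also contains the conjugate of this subgroup under $g_U$,
which is different. For $e=1$, one of the two factors $\SL_2(q)$ of $\Om(W)$
centralises $x$, and $g_U$ interchanges them. So $W$ is full.

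Now let $W$ contain $V_0\ne0$ and a trivial piece $V_1$. Then $V_0\perp V_1$ is
full. By the transitivity in Proposition~\ref{prop:f=1}, so is $V_0\perp V_j$ for
all atoms $V_j$ of a frame of the sum of the pieces of $W$. Hence $W$ is full by
Lemma~\ref{lem:glue}(a) with $B=V_0$, provided $V_0$ or $V_1$ contains a
hyperbolic pair. This fails only if $G$ is orthogonal, $e=1$ and $\dim V_0=1$. If
then $W\ne V_0\perp V_1$, there is a second piece $V_2$ of level~0. The space
$V_0\perp V_1\perp V_2$ is full by \cite[Thm~4.17]{Mb} for $\Sp_4(q)$, and we
can start with $A=V_1\perp V_2$.

In exception (3), the normaliser in $G$ of a Sylow subgroup containing $x$
preserves a decomposition into two pieces, and lies in $X_h\wr\fS_2$. Its
elements act on the two copies of $K$ as $\gamma^i,\gamma^j$ with
$i\equiv j\pmod2$, so they normalise $k_2$. For the converse, the case $h=0$ was
just quoted, or is clear if $e=1$. For $h>0$ we have $I_K(V)\le H$ and
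$g_U^2\in H$. So the proof of Lemma~\ref{lem:glue}(b) applies over $k_2$, with
$\gamma^2$ in place of $\gamma$.

Finally let $G$ be symplectic with $q$ even. Being of odd order, $x$ preserves a
quadratic form on $W$ with the given polarisation, and we can choose it such that
atoms in the pieces remain atoms. For the segments named in~(4) it is the only
invariant form of its type, so Lemma~\ref{lem:fix} reduces us to the orthogonal
group. For the other segments, $H$ contains the group $M_W$ formed in that
orthogonal group, as well as $\Sp(\bC_W(x))$, which does not preserve the form.
The claim follows since $\GO^\pm_{2m}(q)$ is maximal in $\Sp_{2m}(q)$. If $W$ is
monomial, it has two trivial pieces and at most one further piece of level~0, and
we use instead that the conjugates of $\Sp_4(2)$ under $X_0\wr\fS_3$ generate
$\Sp_6(2)$.
\end{proof}

\section{Subnormalisers of semisimple elements in groups of exceptional type}
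\label{sec:exc}

Let $\bG$ be simple, simply connected and of exceptional type, with a Frobenius
map $F$, and let $G=\bG^F\ne G_2(2)$. Let $\ell\nmid q$ be an odd prime such that
the Sylow $\ell$-subgroups of $G$ are non-abelian, and let $d$ be the order of
$q$ modulo $\ell$. By the order formulae, either $(G,\ell,d)=(E_8(q),5,4)$ or
$d\le2$. In the latter case let $q\equiv\eps\pmod\ell$ with $\eps=\pm1$, and
$\ell^a:=(q-\eps)_\ell$. Then $\ell=3$, or $\ell=5$ and $G$ is one of
$E_6^\eps(q),E_7(q),E_8(q)$, or $\ell=7$ and $G$ is $E_7(q)$ or $E_8(q)$.

The centraliser $\bT$ of a Sylow $d$-torus is a maximal torus. Put
$N:=\bN_G(\bT)$, $W:=N/\bT^F$ and $A:=\bO_\ell(\bT^F)$; the group $W$ acts
faithfully on $A$. We use that centralisers of semisimple elements are connected,
that their Sylow $d$-tori are conjugate, and that the normaliser of such a torus
has index prime to $\ell$ \cite{BM}. By Lemma~\ref{lem:rules},
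Theorem~\ref{thm:class} applies to any classical subsystem subgroup on which $x$
induces an inner-diagonal automorphism, whatever its isogeny type. The maximality
of subgroups of maximal rank is taken from \cite[Tab.~5.1 and~5.2]{LSS}.

\begin{lem}   \label{lem:A2}
 Let $\bE$ be a subsystem subgroup of type $E_n$ normalised by $\bT$, with $F$
 acting on its roots as $\eps$. Then $\bE^F$ is generated by the groups
 $\bL^F\cong\SL_3^\eps(q)$, where $\bL$ runs over the subsystem subgroups of type
 $A_2$ relative to $\bT$.
\end{lem}

\begin{proof}
A split torus in one of the root subgroups $\SL_2$ defines opposite $F$-stable
parabolic subgroups of $\bE$, with unipotent radicals $\bU^\pm$. The quotient
$\bU^+/\bZ(\bU^+)$ is the direct sum of the images of the $F$-stable groups
$\bU^+\cap\bL$, for the $\bL$ containing this $\SL_2$, and each of these contains
$\bZ(\bU^+)$. So the $\bL^F$ generate both $(\bU^\pm)^F$, and hence $\bE^F$.
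\end{proof}

Call $x$ \emph{toral} if it is conjugate into $A$. Let $\Phi$ be the root system
of $\bG$ relative to $\bT$. For $G=E_6^{-\eps}(q)$, where $A$ lies in a subgroup
$F_4(q)$, we take instead the system $F_4$ of restricted roots. For $x\in A$ put
$$\Psi_x:=\left\{\alpha\in\Phi\ \middle|\ \begin{array}{l}\alpha(x)=1,
 \text{ or $\alpha$ lies in a closed subsystem}\\ \text{of type $A_{\ell-1}$
 all of whose roots are trivial on $x^\ell$}\end{array}\right\}.$$
For $G=G_2(q)$, $\tw3D_4(q)$, $F_4(q)$, $E_6^{-\eps}(q)$ let $\bK$ be generated
by $\bT$ and the long root subgroups. In $\tw3D_4(q)$ a root counts as long if it
is fixed by triality. So $\bK$ has type $A_2$, $A_2T_2$, $D_4$, $D_4T_2$
respectively.

\begin{thm}   \label{thm:toral}
 Let $x\in A$. Then $\Sub_G(x)$ is given by the first item that applies:
 \begin{enumerate}[\rm(1)]
  \item $N$, if $\Psi_x=\emptyset$, or if $G=\tw3D_4(2)$ and $x$ has order~$9$;
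  \item $\bN_G(\bK)$, if $\bK$ is defined and $\Psi_x$ consists of long roots;
  \item the analogous group for short roots, if $G=F_4(q)$, $q$ is even and
   $\Psi_x$ consists of short roots;
  \item $G$.
 \end{enumerate}
\end{thm}

\begin{proof}
Clearly $N\le H$. Let $\Psi_x=\emptyset$, and suppose that $x$ normalises a
conjugate $\bT'\ne\bT$. As $x$ is regular, it acts non-trivially on
$A':=\bO_\ell(\bT'^F)$. An element of $A'$ whose image in $A'/\bC_{A'}(x)$ is
$x$-fixed of order $\ell$ commutes with $x^\ell$ but not with $x$. So
$\bC_G(x^\ell)$ has non-abelian Sylow $\ell$-subgroups, and $\ell$ divides the
order of the Weyl group of the roots trivial on $x^\ell$. These then contain a
closed subsystem $A_{\ell-1}$, a contradiction. So $H=N$. From now on let
$\Psi_x\ne\emptyset$.

If $G$ is $E_6^\eps(q)$, $E_7(q)$ or $E_8(q)$ with $d\le2$, then $x$ is not rigid
on some subsystem subgroup of type $A_2$ or $A_{\ell-1}$, which therefore lies in
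$H$. For $\ell=3$ and $q\le4$ we use a subgroup $D_4$ instead. On it $x$ has four
pieces of level~0 of at most two isomorphism types. Lemma~\ref{lem:A2} now gives
$H=G$. If $d=4$, then $F^2$ acts on $\Phi$ as $-1$. Either $x$ centralises a
subgroup of type $A_1(q^2)$, or it is regular and is periodic on a subgroup of
type $\tw2A_4(q^2)$. This subgroup lies in $H$ but not in the maximal subgroup
$N$.

In the other four families $\ell=3$. Assume that $\Psi_x$ consists of long roots,
so $\bC_\bG(x)\le\bK$, and let $x$ normalise a conjugate $\bK'$. Then $x\in\bK'$.
This is clear for $G_2$ and $\tw3D_4$. In the other two cases $x$ would otherwise
normalise a conjugate of $\bT$, with image in $W(F_4)$ involving a Coxeter
element of a short $A_2$. Then $x^3$ would centralise that $A_2$, contrary to our
assumption. Next, $x$ lies in a conjugate of $\bT$ inside $\bK'$. Indeed, the
$3$-elements of $\bK^F$ for which this fails do not exist in $G_2(q)$, have
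order~3 in $\tw3D_4(q)$ (where $x^3=1$ would give $\Psi_x=\Phi$), and have order
greater than $3^a$ in type $D_4$. This torus is conjugate to $\bT$ under
$\bC_G(x)\le\bK$. So $\bK'=\bK$ and $H\le\bN_G(\bK)$.

Conversely, $x$ is not rigid on $[\bK,\bK]$, so Theorem~\ref{thm:class} gives
equality unless its exception (1) or (2) occurs. In $G_2(4)$ exception~(1) would
make a short root trivial on $x$. In $\tw3D_4(q)$ with $q\le4$, our element has
order~9 and is outer-diagonal on $\SL_3^\eps(q)$, so it has exactly two
eigenvalues there. This is harmless for $q=4$, and gives $H=N$ for $q=2$. Now
(3) follows from (2) by the graph automorphism.

Finally let $\Psi_x$ contain a short root. In $G_2(q)$ with $q\ge5$ and in
$\tw3D_4(q)$, the only maximal overgroup of $N$ is $\bN_G(\bK)$, by
\cite[Tab.~8.30, 8.41 and~8.51]{BHR}. If a short root is trivial on $x$, then
$\bC_G(x)\not\le\bN_G(\bK)$; for $G_2(4)$ note that the short root subgroups
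generate. Otherwise $G=\tw3D_4(q)$ and $x\in\bZ(\bK)$ has order~3. Then $x$ lies
in a torus of order $(q^2+\eps q+1)^2$, whose normaliser is irreducible on its
subgroup $3^2$ and so does not normalise $\bK$. Thus $H=G$.

In $F_4(q)$ with $q$ even and both root lengths in $\Psi_x$, the group $H$
contains the two maximal subgroups in (2) and (3). In $F_4(q)$ with $q$ odd and
in $E_6^{-\eps}(q)$, the element $x$ has three pieces and is not rigid on some
Levi factor $\Sp_6(q)$, respectively $\SL_6^{-\eps}(q)$. This factor, its
$N$-conjugates and $\bT^F$ lie in $H$. So $H$ contains a maximal subgroup of type
$C_3A_1$, respectively $A_5A_1$, of index divisible by~3. Hence $H=G$.
\end{proof}

In $G_2(q)$ and for $d=4$ every $\ell$-element is toral, since a Sylow subgroup
lies in $\SL_3^\eps(q)$, respectively $\SU_5(q^2)$. The same holds in
$\tw3D_4(q)$, where the $3$-elements in the torus of order $(q^2+\eps q+1)^2$ are
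conjugate into $\bZ(\bK)$. In the other groups $x$ is toral if and only if
$x^{\ell^a}=1$, because $F$ acts on $\bT$ as $t\mapsto t^{\eps q}$. (For
$E_6^{-\eps}(q)$ argue in $F_4(q)$, which contains a Sylow $3$-subgroup.)

In the cases of Table~\ref{tab:L}, a Sylow $\ell$-subgroup $P$ of $N$ lies in a
subsystem subgroup $\bL\ge\bT$ of the given type. Here $\bL=\bC_\bG(Z)$, where
$Z$ is the subgroup of order $\ell$ of $\bZ([\bL,\bL])^F$.

\begin{table}[htb]
\caption{Centralisers containing a Sylow $\ell$-subgroup}   \label{tab:L}
$\begin{array}{c|ccccccc}
 G& F_4& E_6^{-\eps}& E_6^\eps& E_7& E_7& E_8& E_8\\ \hline
 \ell& 3& 3& 5& 5& 7& 5& 7\\
 \bL& A_2\tilde A_2& A_2^3& A_4A_1T_1& A_4A_2T_1& A_6T_1& A_4^2& A_6A_1T_1
\end{array}$
\end{table}

\begin{thm}   \label{thm:nontoral}
 Let $x\in G$ be an $\ell$-element that is not toral.
 \begin{enumerate}[\rm(a)]
  \item In the cases of Table~\ref{tab:L} let $x\in P$. If $G=E_8(q)$ and
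   $\ell=5$, then $\Sub_G(x)=\bN_G(Z)$. Otherwise
   $\Sub_G(x)=\bN_G(Z)\cap\bN_G(\bK_x)$, where $\bK_x$ is the product of $\bT$
   with those factors of $\bL$ on which $x$ is non-toral or non-regular, omitting
   any factor $\SU_3(2)$.
  \item Let $\ell=3$ and $G$ be $E_6^\eps(q)$, $E_7(q)$ or $E_8(q)$. The
   centraliser in $\bG$ of a Sylow $d$-torus of $\bC_\bG(x)$ has type
   $\kappa A_2$ with $\kappa\in\{1,2\}$. We have $\Sub_G(x)=G$ except in the
   following cases.
   \begin{enumerate}[\rm(1)]
    \item $G=E_6^\eps(q)$ and $\kappa=1$. Then $\bL:=\bC_\bG(x^{3^a})$ has type
     $A_2^3$, and $\Sub_G(x)$ is $\bN_G(\bL)$ for $q>2$, and its subgroup
     $3^6.(\fS_3\wr\fS_3)$ for $q=2$.
    \item $G=E_7(q)$, $\kappa=2$ and $\bC_G(x)\le\bN_G(\bE)$, where $\bE$ is the
     subgroup of type $E_6$ containing $2A_2$. Then $\Sub_G(x)=\bN_G(\bE)$.
   \end{enumerate}
 \end{enumerate}
\end{thm}

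\begin{proof}
We first note a fact for $\ell=3$. The groups $A_2\tilde A_2<F_4$ and
$A_2^3<E_6$ are quotients of a product of groups $\SL_3$ by a diagonal subgroup
of order~3. So an $F$-fixed element that is outer-diagonal on one factor is so on
all of them. A piece of level~1 is outer-diagonal, while a periodic toral element
is inner. Hence
\begin{enumerate}
 \item[$(*)$] if $x$ is non-toral on one factor, then it is not both toral and
  periodic on another.
\end{enumerate}

(a) The Sylow $\ell$-subgroups of $(\bL/\bZ(\bL))^F$ and of $(\bL/[\bL,\bL])^F$
have exponent at most $\ell^a$. So the $\ell^a$th powers of elements of $P$ lie
in $Z$, and $Z=\langle x^{\ell^a}\rangle$. This holds for every Sylow subgroup
containing $x$, so $H\le\bN_G(Z)$. On some factor of type $A_{\ell-1}$, $x$ acts
as a piece of level~1. Unless it is $\SU_3(2)$, this factor lies in $H$. For
$E_8(q)$ with $\ell=5$ we are done, as $\bN_G(P)$ interchanges the two factors.
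In the other cases, Theorem~\ref{thm:class} and $(*)$ show that $H$ contains the
factors of $\bK_x$, while $x$ is rigid of level~0 or monomial on each omitted
factor, and so stabilises a unique frame there. Now apply Lemmas~\ref{lem:fix}
and~\ref{lem:rules}(b).

(b) Choose a maximal torus containing $x$ and a Sylow $d$-torus of $\bC_\bG(x)$,
of type $v\in W$ relative to $\bT$. The $3'$-part of $v$ centralises $x$, since
$\eps q\equiv1\pmod3$. So we may take $v$ to be a $3$-element. By \cite{Ca}, $v$
has type $A_2$ or $2A_2$, or else it acts without fixed vectors on some subsystem
$E_6$. In the last case, the corresponding torus of the adjoint group $E_6$ has
$3$-part of exponent~3. So $x$ is not regular on this $E_6$, and its centraliser
there contains a non-trivial $d$-torus, contrary to our choice. Thus $v$ has type
$\kappa A_2$ with $\kappa\le2$, and by our choice $x$ is a piece of level~1 on
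each factor. After conjugation $x\in N$, with image $w\in W$ of type $\kappa A_2$.

By Lemma~\ref{lem:rules}(a), $H\cap N$ covers $\Sub_W(w)$. Now $W$ is
$\GO_6^-(2)$, $2\times\Sp_6(2)$ or $2.\GO_8^+(2)$, and $w$ has $\kappa$
non-trivial pieces. So Theorem~\ref{thm:class} gives $\Sub_W(w)=W$, except that
it is $\bN_W(3A_2)=\fS_3\wr\fS_3$ for $E_6$ with $\kappa=1$, and $\bN_W(E_6)$ for
$E_7$ with $\kappa=2$.

We claim that, unless $G=\tw2E_6(2)$ and $\kappa=1$, the group $H$ contains a
subgroup $\SL_3^\eps(q)$ as in Lemma~\ref{lem:A2}, lying in a subsystem $E_6$
through $2A_2$ if $\kappa=2$. For $q>2$ any of our $\kappa$ factors will do. For
$q=2$ and $\kappa=1$, the element $x$ is toral on a subgroup $\SU_6(2)$
orthogonal to $A_2$, which then lies in $H$.

Let $q=2$ and $\kappa=2$, and let $y$ be the image of $x$ in the adjoint group
$\tw2E_6(2).3$ of that subsystem. Its subnormaliser contains the torus normaliser
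$3^6.W(E_6)$, which is maximal \cite{Atl,Wi18}. As $\Sub_{W(E_6)}(w)=W(E_6)$, the
element $w$ stabilises a second subsystem $3A_2$, whose components it must
permute cyclically. Modulo the three factors $\SU_3(2)$, the element $y$ lies in
a group $3^2{:}3$ of exponent~3. So $y^3$ acts on each factor as an element of
$\bO_3(\SU_3(2))$, and these stabilise all four frames. Hence $y$ normalises
several conjugates of the torus, and its subnormaliser is the whole group. This
proves the claim.

By Lemma~\ref{lem:A2}, $H=G$ whenever $\Sub_W(w)=W$. For $E_7$ with $\kappa=2$ we
get $\bE^F\le H$, so $H$ contains the maximal subgroup $\bN_G(\bE)$. Assume that
$\bC_G(x)\le\bN_G(\bE)$ and that $x$ normalises a conjugate $\bE'$. Then $x$ lies
in the Levi subgroup $\bE'T_1$. Our first argument, applied there, shows that
this group contains a Sylow $d$-torus of $\bC_\bG(x)$ together with its
centraliser of type $2A_2$. These are unique up to $\bC_G(x)$-conjugacy, and
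$2A_2$ lies in only one subsystem $E_6$. So $\bE'=\bE$, which gives~(2).

Finally let $G=E_6^\eps(q)$ and $\kappa=1$. As in (a), $u:=x^{3^a}$ generates the
centre of our factor $A_2$, so $\bL=\bC_\bG(u)$ has type $A_2^3$. Let $x$
normalise a conjugate $\bL'$. If $x\in\bL'$, then $u\in\bZ(\bL')$ and $\bL'=\bL$.
Otherwise $x$ permutes the factors of $\bL'$ cyclically, so
$[x,\bZ(\bL')]=\bZ(G)$. Then $x$ is conjugate to $xz$ with $1\ne z\in\bZ(G)$, by
an element which centralises $u$ and so lies in $\bL$. As
$z\notin\langle u\rangle$, this makes $x$ periodic on one of the two other
factors, contrary to $(*)$. Hence $H\le\bN_G(\bL)$. For $q>2$ we have equality,
as $H$ contains one factor and permutes all three. For $q=2$, $x$ is monomial on
each factor by $(*)$, so $H=N\cap\bN_G(\bL)$.
\end{proof}

\section{Subnormalisers of unipotent elements}   \label{sec:unip}

Let $G$ be of Lie type in characteristic $p$ and let $x$ be unipotent. Then $H$
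is generated by the stabilisers of the chambers fixed by $x$ in the building of
$G$. With any two chambers, $x$ fixes all minimal galleries between them. If it
fixes two chambers of a panel, it fixes them all, since Sylow $p$-subgroups
intersect trivially in rank~1. So $H$ is parabolic of type $J$, the set of types
of the panels that $x$ fixes chamberwise.

A $p$-element of $\PGL_3$ fixing a line pointwise is an elation. Hence two nodes
joined by a simple bond lie both in $J$ or both outside it. In simply laced
split type this shows that $x$ is picky or $H=G$, as in \cite[Prop.~3.6]{Ma}. The
picky elements, the exceptional groups of rank~2 and $F_4(q)$ are dealt with in
\cite[Thm~3.2, Prop.~3.7 and Lemma~3.9]{Ma}. We treat the other groups uniformly.
This overlaps with \cite[\S3]{Ma}, which covers in particular odd-dimensional
orthogonal groups.

\begin{thm}   \label{thm:unip}
 Let $G$ be $\SU_n(q)$, $\Sp_n(q)$, $\Om_n(q)$ with $nq$ odd, or $\Om_n^-(q)$, of
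 Witt index $m\ge2$. Let $x\in G$ be unipotent and not picky, and put $\nu=x-1$.
 Then $\Sub_G(x)=G$ except in the following cases.
 \begin{enumerate}[\rm(1)]
  \item $G=\SU_{2m}(q)$ and $x$ has Jordan type $(2m-1,1)$; or $G=\Om_{2m+1}(q)$,
   $x$ has type $(2m-1,1,1)$ and $\ker\nu$ has only one singular point. Here
   $J=\{m\}$.
  \item $x$ has two Jordan blocks, and either $G$ is $\SU_{2m+1}(q)$ or
   $\Om_{2m+2}^-(q)$; or $G=\Sp_{2m}(q)$ with $q$ odd, the blocks have even
   sizes $2i,2j$, and $-(\nu^iv,\nu^{i-1}v)(\nu^jv',\nu^{j-1}v')$ is a
   non-square, where $v,v'$ generate mutually orthogonal blocks. Here
   $J=\{1,\ldots,m-1\}$.
 \end{enumerate}
\end{thm}

\begin{proof}
If $H\ne G$, then $J$ is $\{m\}$ or $\{1,\ldots,m-1\}$. These cases occur
precisely when $x$ fixes a unique singular point, respectively a unique maximal
totally singular subspace. Let $r=\dim\ker\nu$; then $r>1$ as $x$ is not picky.
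The radical of the sesquilinear form on $\ker\nu$ is $\ker\nu\cap\nu V$. So
$\ker\nu$ has just one singular point only in case~(1), for type $(2m,1)$ in
$\SU_{2m+1}(q)$, or for $r=2$ in $\Om^-_{2m+2}(q)$, where $r$ is always even. We
shall see that in the last two cases the maximal subspace is unique as well, so
that $x$ is picky.

Let $E$ be an invariant maximal totally singular subspace, and
$c:=\dim E^\perp/E$. It is the only one unless $x$ acts trivially on
$E_0^\perp/E_0$ for some invariant hyperplane $E_0=E\cap v^\perp$ of $E$. This
happens if and only if $\nu v\in E$ and $(\nu v,v)=0$. So $E$ is unique if and
only if the form $\phi(v):=(\nu v,v)$ on $D:=\nu^{-1}(E)/E^\perp$ is anisotropic.
We have
$$\dim D=r-c-\dim E/(E\cap\nu V).$$
If $\phi$ is anisotropic, then $\ker\nu\subseteq E^\perp$, so $E\subseteq\nu V$
and $\dim D=r-c$.

In the orthogonal case $\phi=0$, as $x$ preserves the quadratic form, so the
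condition is $r=c$. In the unitary case $\phi$ is skew-hermitian, so $r\le c+1$,
which leaves $r=2$ and $c=1$. In the symplectic case $\phi$ is quadratic, so
$r=2$. For even $q$ it is additive, hence isotropic. For odd $q$, two blocks of
odd size give two complementary invariant Lagrangians. In the remaining unitary
and symplectic cases $V$ is an orthogonal sum of two blocks. Take for $E$ the sum
of their largest invariant totally singular subspaces. Then $\phi$ is diagonal,
with one non-zero entry $(\nu^iv,\nu^{i-1}v)$ for each block of even size $2i$.
The claim follows.
\end{proof}

\begin{prop}   \label{prop:2E6}
 Let $G=\tw2E_6(q)$, with the nodes $1,2$ of the relative diagram long and $3,4$
 short. Let $x$ be a non-picky element of the standard Sylow $p$-subgroup. Then
 $\Sub_G(x)=G$, unless $x$ has non-trivial component in the fourth simple root
 group and its image in the Levi factor $\Om_8^-(q)$ of type $\{1,2,3\}$ has two
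 Jordan blocks. In that case $J=\{1,2\}$.
\end{prop}

\begin{proof}
Node 4 commutes with the nodes 1 and~2, so $x$ acts alike on all 4-panels that it
stabilises along the standard residue of type $\{1,2\}$. Hence
$J\subseteq\{1,2\}$ if and only if that component is non-trivial and the image of
$x$ in $\Om_8^-(q)$ fixes a unique maximal totally singular subspace. In the same
way, $J\subseteq\{3,4\}$ forces the image in $\SU_6(q)$ to fix a unique maximal
totally singular subspace. Then that image is regular and $J=\emptyset$. Now use
the proof of Theorem~\ref{thm:unip}.
\end{proof}

\section{On subnormalisers in sporadic groups}   \label{sec:spor}

We take centralisers, character values and maximal subgroups from
\cite{Atl,Wi17}.

\begin{prop}   \label{prop:spor}
 Let $G$ be a sporadic simple group with non-abelian Sylow $p$-subgroups, where
 $p\ge5$, and let $1\ne x\in G$ be a $p$-element. Then $x$ is picky if it has
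 order~$25$ or occurs in Table~\ref{tab:spor}. Otherwise $\Sub_G(x)=G$.
\end{prop}

\begin{table}[htb]
\caption{Picky elements of order $p$}   \label{tab:spor}
$\begin{array}{c|ccccccc}
 G& HS& McL& Co_3& Co_2& He& O'N& J_4\\ \hline
 p& 5& 5& 5& 5& 7& 7& 11\\
 |\bC_G(x)|& 500,\,25& \text{all}& 1500& 3000& 49& 49& \text{all}
\end{array}$
\end{table}

\begin{proof}
The groups are $HS$, $McL$, $Co_3$, $Co_2$, $Co_1$, $Ru$, $Th$, $HN$, $Ly$, $B$,
$M$ for $p=5$; $He$, $O'N$, $Fi_{24}'$, $M$ for $p=7$; $J_4$ for $p=11$; and $M$
for $p=13$. Let $P\ni x$ be a Sylow $p$-subgroup and $Z=\bZ(P)$, of order $p$.

In $McL$ and $J_4$, $P$ is a trivial intersection subgroup. In $HS$, $Co_3$ and
$Co_2$, the subgroup $Z$ is strongly closed \cite{FF} and $P\unlhd\bN_G(Z)$, so
the generators of $Z$ are picky. If $|P|=p^3$ and $|\bC_G(x)|=p^2$, two Sylow
subgroups containing $x$ would induce $\SL_2(p)$ on $\bC_G(x)$ and fuse $x$ into
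$Z$. So $x$ is picky.

Elements of order 25 occur in $HN$, $Ly$, $B$ and $M$. Here
$U:=\bO_5(\bN_G(Z))$ is extraspecial of exponent~5, and $\bN_G(Z)/Z$ splits over
$U/Z$. On this symplectic space of dimension at most~6, elements of order~5 have
Jordan blocks of size at most~4. So $P/Z$ has exponent~5,
$Z=\langle x^5\rangle$, and $H\le\bN_G(Z)$. If $G\ne M$ then $P=U\langle x\rangle$,
so $x$ is picky.

In $M$ we have $\bC_G(Z)=U{:}2.J_2$, and $x$ commutes with an involution. This
does not map to the centre of $2.J_2$, for then its centraliser $5\times2.J_2$
would contain $x$. So the image of $x$ in $J_2$ does not have centraliser
$5\times\fA_5$, whose involutions lift to elements of order~4. It therefore has
centraliser of order~50 and is picky \cite[Prop.~6.1]{Mb}. Hence so is $x$.

Now let $x$ have order $p$ and not occur in the table. Suppose $x\in Z$. In $O'N$
and $Fi_{24}'$, the group $H$ contains non-conjugate maximal subgroups
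$\operatorname{L}_3(7){:}2$, respectively $He{:}2$, by the results for these
groups. In all other cases $\bN_G(Z)$ is maximal, and $x$ lies in $\bO_p$ of a
second $p$-local maximal subgroup containing $P$. So $H=G$.

If $x$ is not conjugate into $Z$ and $G\ne Ly,HN$, then no maximal subgroup
contains both $\bC_G(x)$ and a Sylow $p$-normaliser, so again $H=G$.

In $Ly$ and $HN$, $P$ is isomorphic to a Sylow subgroup of $G_2(5)$ (see
\cite{PS}). Its elements of order~5 are the non-trivial elements of $U\cup R$,
where $U$ and $R$ are the two unipotent radicals, and $\bN_G(R)$ induces
$\SL_2(5)$ on $R/\Phi(R)$. So every element of $R$ is conjugate into $U\cap R$,
and we may assume $x\in U$. Then $H$ contains the maximal subgroup $\bN_G(U)$,
and $H=G$ if the class of $x$ meets $R$. In $Ly$, class $5B$ meets $R$, since a
character of degree 2480 has value $-20$ on $5A$ and $|R|=5^5$. In $HN$, the
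centralisers for $5A$, $5C$ and $5D$ have order divisible by~3, unlike
$\bN_G(U)=U{:}2_-^{1+4}.5.4$.

There remains the class $5E$ of $HN$. A character $\chi$ of degree 133 has value
8 on $Z\setminus\{1\}$ and value 3 on $5E$. So $\chi|_U$ has 33 linear
constituents, and its other constituents vanish at $x$. The group $2_-^{1+4}$ has
orbits of length 16 or 32 on the non-trivial linear characters of $U$. Hence the
number $t$ of non-trivial linear constituents is 0, 16 or 32, and each of them is
fixed by a Sylow $5$-subgroup of $\bN_G(U)$. Its kernel is therefore conjugate to
$[U,P]=U\cap R$. If $x$ lay in none of these kernels, averaging over Galois
conjugates would give $\chi(x)=33-t-t/4\ne3$. So $5E$ meets $R$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Subnormalisers contain the centre, so by Lemma~\ref{lem:rules}(a) we may replace
$G$ by any perfect central extension of $S$. Alternating groups are covered by
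Theorem~\ref{thm:symm}, and sporadic groups by Proposition~\ref{prop:spor} and
\cite[\S6]{Mb}. Groups of Lie type in characteristic $p$ are covered by
Section~\ref{sec:unip}.

Let $S$ be of Lie type and let $p$ be odd and not the defining characteristic.
For classical $S$ apply Theorem~\ref{thm:class} to $\GL$, $\GU$, $\Sp$ or $\SO$.
As $\bC_G(x)$ contains a maximal torus, Lemma~\ref{lem:rules}(c) then yields the
result for $\Om(V)$. For the Suzuki and Ree groups, including the Tits group, see
\cite[Thm~5.11 and~\S5.3]{Ma}. For the other exceptional groups use
\cite[Thm~3.2]{Mb} if the Sylow $p$-subgroups are abelian, and
Theorems~\ref{thm:toral} and~\ref{thm:nontoral} if they are not.
\end{proof}

\begin{thebibliography}{99}

\bibitem{BHR} {\sc J. Bray, D. Holt and C. Roney-Dougal}, \emph{The Maximal
 Subgroups of the Low-Dimensional Finite Classical Groups}. Cambridge University
 Press, 2013.

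\bibitem{BM} {\sc M. Brou\'e and G. Malle}, Th\'eor\`emes de Sylow g\'en\'eriques
 pour les groupes r\'eductifs sur les corps finis. \emph{Math. Ann. \bf292}
 (1992), 241--262.

\bibitem{Ca} {\sc R. W. Carter}, Conjugacy classes in the Weyl group.
 \emph{Compositio Math. \bf25} (1972), 1--59.

\bibitem{Cas} {\sc C. Casolo}, Subnormalizers in finite groups. \emph{Comm.
 Algebra \bf18} (1990), 3791--3818.

\bibitem{Atl} {\sc J. H. Conway, R. T. Curtis, S. P. Norton, R. A. Parker and
 R. A. Wilson}, \emph{Atlas of Finite Groups}. Clarendon Press, Oxford, 1985.

\bibitem{FF} {\sc R. Flores and R. Foote}, Strongly closed subgroups of finite
 groups. \emph{Adv. Math. \bf222} (2009), 453--484.

\bibitem{FS82} {\sc P. Fong and B. Srinivasan}, The blocks of finite general
 linear and unitary groups. \emph{Invent. Math. \bf69} (1982), 109--153.

\bibitem{FS89} {\sc P. Fong and B. Srinivasan}, The blocks of finite classical
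 groups. \emph{J. reine angew. Math. \bf396} (1989), 122--191.

\bibitem{GMP} {\sc M. Giudici, L. Morgan and C. E. Praeger}, Finite permutation
 groups with quasi-semiregular elements. arXiv:2507.12866.

\bibitem{LSS} {\sc M. W. Liebeck, J. Saxl and G. M. Seitz}, Subgroups of maximal
 rank in finite exceptional groups of Lie type. \emph{Proc. London Math. Soc.
 \bf65} (1992), 297--325.

\bibitem{Ma} {\sc G. Malle}, Picky elements, subnormalisers, and character
 correspondences. arXiv:2503.10425.

\bibitem{Mb} {\sc G. Malle}, Subnormalisers of semisimple elements in finite
 groups of Lie type. arXiv:2511.01557.

\bibitem{MS} {\sc G. Malle and A. A. Schaeffer Fry}, The picky conjecture for
 groups of Lie type. Preprint, 2025.

\bibitem{MM} {\sc J. Mart\'inez Madrid}, The picky and subnormalizer conjectures
 for symmetric groups. arXiv:2508.05180.

\bibitem{Mo} {\sc A. Moret\'o}, Alperin's main problem of block theory.
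 arXiv:2605.11988.

\bibitem{PS} {\sc C. Parker and J. Semeraro}, Fusion systems over a Sylow
 $p$-subgroup of $G_2(p)$. \emph{Math. Z. \bf289} (2018), 629--662.

\bibitem{Wa} {\sc A. Wagner}, Collineation groups generated by homologies of
 order greater than~2. \emph{Geom. Dedicata \bf7} (1978), 387--398.

\bibitem{We} {\sc A. J. Weir}, Sylow $p$-subgroups of the classical groups over
 finite fields with characteristic prime to~$p$. \emph{Proc. Amer. Math. Soc.
 \bf6} (1955), 529--533.

\bibitem{Wi17} {\sc R. A. Wilson}, Maximal subgroups of sporadic groups.
 \emph{Contemp. Math. \bf694} (2017), 57--72.

\bibitem{Wi18} {\sc R. A. Wilson}, Maximal subgroups of $\tw2E_6(2)$ and its
 automorphism groups. arXiv:1801.08374.

\end{thebibliography}

\end{document}
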